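# Optimal bounds on boundary depth and barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long a finite bar can be in monotone Floer theory. First, we bound the boundary depth by an invariant that is at most the spectral norm, and show that semisimplicity of quantum homology bounds this invariant by the dimension times the monotonicity constant. Second, we show that the resulting bound is attained for Fano manifolds with a smooth anticanonical divisor, and for the real and quaternionic projective spaces, where the question was left open by Kislev and Shelukhin. Finally, we remove the wideness hypothesis from their Lipschitz estimate for barcodes, and show that the Lipschitz constant must then grow linearly with the dimension.

## 1. Introduction and main results

Filtered Floer homology assigns a barcode to a Hamiltonian $H$ on a closed symplectic manifold $(M,\omega)$ [PS], and also to a pair $(L,H)$, where $L\subset M$ is Lagrangian. The length of the longest finite bar is Usher's boundary depth, written $\beta(H)$ or $\beta(L,H)$ [U1, U2].

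Throughout, $L$ is closed, connected and monotone, of dimension $n$. Thus $\omega=\kappa\mu$ on $\pi_2(M,L)$ with $\kappa>0$, and the minimal Maslov number is $N_L\ge2$. Put $A_L=\kappa N_L$. The ground field is $\mathbb K=\mathbb F_2$, and $QH(L)\neq0$ is the quantum homology over the Novikov field, with unit $1=[L]$. We call $L$ *wide* if $QH(L)$ has the same rank as $H_*(L)$. In that case $\beta(L,0)=0$.

In the absolute case $\mathbb K$ is any field, $\dim M=2m$, and $[\omega]=\lambda c_1$ on $\pi_2(M)$ with $\lambda>0$. This is the case of the diagonal, which is wide and has $n=2m$ and $\kappa=\lambda/2$.

Let $V_r(L,H)$ be the Floer persistence module in degree $r$, and let $d'$ be the interleaving distance up to shift. Write $c(x,H)$ for spectral invariants, and $\gamma(L,H)=c(1,H)+c(1,\overline H)$ for the spectral norm. Kislev and Shelukhin proved that for wide $L$,
$$\beta(L,H)\le\gamma(L,H),\qquad d'\big(V_r(L,F),V_r(L,G)\big)\le\tfrac12\gamma(L,G\#\overline F)\tag{1}$$
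[KS, Theorems 1 and 2]. By averaging over Seidel elements, they deduced $\beta\le n\kappa$ for four families of Lagrangians. Shelukhin later proved that $\beta(H)\le4m\lambda$ whenever $QH_{ev}(M)$ is semisimple [Sh, Theorem B]. That bound is a main ingredient in his work on the Hofer–Zehnder conjecture.

The following statement improves both uniform bounds. Its constant is optimal by Theorem C.

**Theorem A.** *If $QH(L)$ is semisimple, then for every Hamiltonian $H$,*
$$\beta(L,H)\le\beta(L,0)+n\kappa .$$
*If $QH_{ev}(M)$ is semisimple, then for every Hamiltonian $H$,*
$$\beta(H)\le m\lambda .$$

Some hypothesis is needed, since $\beta$ is unbounded on $S^2\times T^2$ [U2, Theorem 1.1]. Moreover, Theorem A cannot come from a bound on $\gamma$, which is unbounded on $S^2\times S^2$ in characteristic zero (see [ElP, Sh]).

### 1.1. Sums of continuation elements

The proof of (1) factors the identity through one pair of filtered continuation elements. In [Sh] one pair is used for each idempotent. We allow every way of writing the unit as a sum of products, and set
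$$\rho(L,H)=\inf\Big\{\max_i\big(c(x_i,H)+c(y_i,\overline H)\big)\ :\ \sum_i x_i*y_i=1\Big\}.$$
Here the $x_i,y_i\in QH(L)$ are homogeneous and each product has degree $n$. The decomposition $1=1*1$ shows that $\rho\le\gamma$. The definition is close in spirit to the retract distances of [BCZ].

**Theorem B.** *For every $L$, wide or not, $\ \beta(L,H)\le\beta(L,0)+\rho(L,H)$.*

Theorem A follows from Theorem B and the next proposition.

**Proposition 1.** *If $QH(L)$ is semisimple, then $\rho(L,H)\le n\kappa$ for all $H$. In the absolute case it suffices that $QH_{ev}(M)$ be semisimple.*

The argument is short and is the main new idea, so we give it here. It uses the augmentation $\epsilon$ and the standard facts (2) and (3) from Section 2.

*Proof.* Fix $s>n\kappa$. Let $I\subset QH_n(L)$ be the $\mathbb K$-span of the degree $n$ products $x*y$ of homogeneous classes with $c(x,H)+c(y,\overline H)\le s$. We must show that $1\in I$.

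Suppose not. The pairing $QH_0\times QH_n\to\mathbb K$ is perfect, so some $a\in QH_0(L)$ satisfies $\epsilon(a)\ne0$ and $\epsilon(a*I)=0$. Let $x$ be homogeneous. Every $y$ of complementary degree with $\epsilon(a*x*y)\neq0$ then has $c(y,\overline H)>s-c(x,H)$. Duality (3) gives
$$c(a*x,H)\le c(x,H)-s .$$
Hence $c(a^j,H)\le c(1,H)-js$ for all $j\ge1$.

The class $a$ is not nilpotent. In the absolute case this holds because $QH_{ev}(M)$ is a product of fields. In the relative case, note that a nilpotent element of a semisimple algebra is conjugate to a strictly upper triangular one, and is therefore a sum of commutators. The trace $\epsilon$ vanishes on such sums, whereas $\epsilon(a)\neq0$.

So $a^j$ is a nonzero class of degree $n-jn$, and (2) gives
$$c(a^j,H)\ge-jn\kappa+\int_0^1\min H_t\,dt .$$
For large $j$ this contradicts $s>n\kappa$. ∎

### 1.2. Exact values

As in [KS], let $\overline\beta$ be the supremum of $\beta$ over all Hamiltonians. Let $\overline\gamma(M,L)$ be the supremum, over Lagrangians $L'$ Hamiltonian isotopic to $L$, of $\inf\{\gamma(L,H):\phi^1_H(L)=L'\}$.

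**Theorem C.**

1. *Let $M$ be a Fano manifold of complex dimension $m$, with a Kähler form in the class $\lambda c_1$. Suppose that $M$ contains a smooth divisor $D$ such that $c_1=j[D]$ for an integer $j\ge1$, and $D^m\neq0$ in $\mathbb K$. Then $\overline\beta(M)\ge m\lambda$. If $QH_{ev}(M)$ is also semisimple, then*
$$\overline\beta(M)=m\lambda .$$

2. *Let complex lines have area $1$. For every $l\ge1$,*
$$\overline\beta(\mathbb CP^l,\mathbb RP^l)=\overline\gamma(\mathbb CP^l,\mathbb RP^l)=\frac l{2l+2},$$
$$\overline\beta(Gr(2,2l+2),\mathbb HP^l)=\overline\gamma(Gr(2,2l+2),\mathbb HP^l)=\frac l{l+1}.$$

In the cases of part 2, [KS, Theorem 7] proves that $\overline\beta\le\overline\gamma$ and that $\overline\gamma$ is at most the stated value. The lower bounds there are $1/4$ and $1/2$, and sharpness for $l>1$ is posed as a question.

In characteristic zero, part 1 applies whenever there is a smooth anticanonical divisor. By Bertini's theorem this includes all flag varieties and all smooth toric Fano varieties. Grassmannians and their monotone products have semisimple quantum homology in characteristic zero (see [EP1, Sh]). So, with lines of area $1$,
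$$\overline\beta\big(Gr(k,N)\big)=\frac{k(N-k)}N,\qquad \overline\beta\big((S^2)^m\big)=\frac m2 .$$

The lower bounds of [KS] follow Stevenson [St] in tracking bars through a deformation of Hamiltonians on a ball. We use a Mayer–Vietoris inequality instead. It also produces bars much longer than the minimal area of a holomorphic sphere, as in the examples above.

### 1.3. Lagrangians that are not wide

For general $L$, the estimate in [KS, §4] is $d'\le\frac12(\gamma+\beta(L,0))$, which does not give continuity in $\gamma$. The additive error can be removed.

**Theorem D.** *Let $L$ be wide or not, and put $\gamma=\gamma(L,G\#\overline F)$. For all $r$,*
$$d'\big(V_r(L,F),V_r(L,G)\big)\le\tfrac12\max\{1,n/N_L\}\,\gamma .$$
*If $\gamma<A_L$ or $\gamma\ge n\kappa$, the left side is at most $\gamma/2$.*

One might expect the constant $1/2$ to work in all cases. It does not.

**Theorem E.** *For every $k\ge3$ there are a closed monotone $M$, a simply connected Lagrangian $L\subset M$ with $n=6k+7$, $N_L=6$ and $QH(L)\ne0$, and a Hamiltonian $H$, such that*
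$$\gamma(L,H)\le2,\qquad d'\big(V_n(L,0),V_n(L,H)\big)\ge\frac{k-2}2 .$$

Thus the second inequality in (1) is false without wideness, and the factor $n/N_L$ in Theorem D is asymptotically optimal up to a factor of $2$.

## 2. Preliminaries

We use the conventions of [KS, §2]. In particular $\iota_{X_H}\omega=-dH$, the action is $\mathcal A=\int H-\int\omega$, and only contractible chords are used. The Novikov variable $q$ has degree $N_L$ and raises the action by $A_L$. Hamiltonians are not normalized, and $QH_k(L)$ denotes the finite-dimensional $\mathbb K$-space of classes of degree $k$.

The facts below are standard; see [BC, LZ, KS], and [EP1] for the absolute case.

### 2.1. Persistence modules and products

Let $V^s_k(L,H)$ be the degree $k$ homology of the subcomplex of action $<s$. For degenerate $H$, take the direct limit over nondegenerate Hamiltonians decreasing to $H$. A class is *torsion* if its image in $QH(L)$ is zero. Then $\beta(L,H)$ is the infimum of those $b>0$ such that, for all $s$, every torsion class in $V^s$ vanishes in $V^{s+b}$. It is continuous in the $C^0$-norm of $H$.

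There are associative products
$$V^s_k(L,F)\otimes V^t_l(L,G)\to V^{s+t}_{k+l-n}(L,F\#G).$$
They commute with the structure maps and induce the quantum product in the limit. For $s>0$ there is a canonical lift $1^s\in V^s_n(L,0)$ of the unit, which acts as the structure map. The absolute modules $V(H)$ act on the relative ones in the same way.

### 2.2. Spectral invariants

We put $c(0,H)=-\infty$. Spectral invariants are monotone and $C^0$-continuous in $H$, and satisfy
$$c(x+y,H)\le\max\{c(x,H),c(y,H)\},\qquad c(qx,H)=c(x,H)+A_L,$$
$$c(x*y,F\#G)\le c(x,F)+c(y,G).$$
If $H$ vanishes on $L$, then $c(1,H)=0$. For nonzero $x\in QH_k(L)$, the number $c(x,H)$ is the action of a capped chord whose index is within $n$ of $k$.

### 2.3. The pearl complex

The module $V(L,0)$ is computed by the pearl complex of a Morse function on $L$. A generator $pq^i$ has degree $|p|+iN_L$ and action $iA_L$, where $|p|$ is the Morse index. In degree $k$ its action is therefore $(k-|p|)\kappa$. Consequently
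$$c(x,H)\ge(k-n)\kappa+\int_0^1\min H_t\,dt\qquad\text{for }0\ne x\in QH_k(L).\tag{2}$$

Suppose $L$ is wide. Then every nonzero $\zeta\in H_k(L)$ is the *leading term* of some $z\in QH_k(L)$. This means that $z$ is represented by a Morse cycle for $\zeta$ plus terms with negative powers of $q$. Leading terms multiply by the intersection product. For autonomous $H$ and $s\to0^+$, the ratio $c(z,sH)/s$ tends to the minimax value of $H|_L$ on $\zeta$.

### 2.4. Duality

The augmentation $\epsilon$ takes the coefficient of the point class and is linear over the Novikov field. The pairing
$$QH_k\times QH_{n-k}\to\mathbb K,\qquad(x,y)\mapsto\epsilon(x*y),$$
is perfect [BC]. It is also graded symmetric, since exchanging $x$ and $y$ amounts to rotating a disc with two inputs (compare [She, §2.8]). For nonzero $x\in QH_k(L)$ we have [EP1, LZ]
$$c(x,H)=-\min\{c(y,\overline H):y\in QH_{n-k}(L),\ \epsilon(x*y)\ne0\}.\tag{3}$$

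## 3. Interleavings and sums of continuation elements

*Proof of Theorem B.* Fix $s>\rho(L,H)$ and $b>\beta(L,0)$. There are classes $\hat x_i\in V^{s_i}(L,H)$ and $\hat y_i\in V^{t_i}(L,\overline H)$, with $s_i+t_i=s$, such that
$$u=\sum_i\hat x_i\hat y_i\in V^s_n(L,0)$$
maps to $1\in QH(L)$. In particular $s>0$. The class $u-1^s$ is torsion, so $u$ becomes $1^{s+b}$ at level $s+b$.

Let $z\in V^t(L,H)$ be torsion. Each $\hat y_iz\in V^{t+t_i}(L,0)$ is torsion, so it vanishes after raising the level by $b$. Hence $uz=\sum_i\hat x_i(\hat y_iz)$ vanishes at level $t+s+b$. At that level $uz$ equals $1^{s+b}z$, which is the image of $z$. Thus $\beta(L,H)\le s+b$. ∎

*Proof of Theorem D.* We first show that $V^s_n(L,0)$ has no torsion if $s\le A_L$ or $s>n\kappa$. Use a Morse function with a unique maximum and a unique minimum $p_0$.

The only generator of degree $n$ and action $<A_L$ is the maximum, which represents $1\neq0$. This settles the case $s\le A_L$.

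Since the duality pairing is perfect, some cycle $P$ of degree $0$ contains $p_0$ with coefficient $1$. Subtracting a multiple of some $q^iP$ from a chain of degree $n+1$ removes its $p_0$-term without changing its boundary. The remaining generators have action $(n+1-|p|)\kappa\le n\kappa$. This settles the case $s>n\kappa$.

Now put $H=G\#\overline F$, and take $s>\gamma$ in one of these two ranges. Choose lifts $\hat x\in V^a_n(L,H)$ and $\hat y\in V^b_n(L,\overline H)$ of the unit with $a+b=s$. As there is no torsion, $\hat x\hat y=\hat y\hat x=1^s$. Multiplication by $\hat x$ and $\hat y$ is then an $s/2$-interleaving between $V_r(L,F)$ and a shift of $V_r(L,G)$, as in [KS, §4].

Hence $d'\le\gamma/2$ if $\gamma<A_L$, and $d'\le\frac12\max\{\gamma,n\kappa\}$ in all cases. If $\gamma\ge A_L$, then $n\kappa\le(n/N_L)\gamma$. ∎

## 4. A Mayer–Vietoris inequality

The acyclicity argument below is due to Varolgunes [V]; we give it in the relative monotone setting that we need. Related links between boundary depth and heavy sets or capacities appear in [MSV] and [CZ].

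**Proposition 2.** *Let $F\ge0\ge G$ be autonomous Hamiltonians with disjoint supports. For every nonzero homogeneous $x\in QH(L)$,*
$$c(x,F)\le\max\{c(x,0),\,c(x,F+G)\}+\beta(L,G).$$

*Proof.* By $C^0$-continuity we may assume that $F$ and $G$ vanish to infinite order on their zero sets. For $(\sigma,\tau)\in[0,1]^2$ put
$$H_{\sigma\tau}=P+G+\sigma F-\tau G .$$
Here $P$ is a small time-dependent perturbation that makes the four corners nondegenerate. The corners are
$$H_{11}=P+F,\quad H_{01}=P,\quad H_{10}=P+F+G,\quad H_{00}=P+G.$$
The unperturbed flows preserve both supports. So for small $P$, no chord of a corner Hamiltonian meets both supports. Fix one family $J_t$ that is regular for all four corners.

Decreasing paths along the edges of the square define four continuation maps. A family of decreasing paths from $(1,1)$ to $(0,0)$ defines a homotopy between the two compositions. Together these give a total complex
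$$T=CF(H_{11})[2]\oplus CF(H_{01})[1]\oplus CF(H_{10})[1]\oplus CF(H_{00}).$$
We claim that, for suitable regular data, $T$ is filtered by action and every subcomplex $T^{<s}$ is acyclic.

Along a solution $u$ of one of these continuation equations, the action drops by
$$\int|\partial_su|^2+\int|\sigma'|\,F(u)+\int|\tau'|\,|G(u)|\ \ge\ 0 .$$
The drop is zero exactly when $u$ is independent of $s$ and its chord lies in the zero set of each of $F,G$ whose coefficient varies. The linearized operator of such a solution is translation invariant, hence invertible.

We achieve transversality by a small perturbation of the equations. The differences of actions of capped chords form a discrete set, so for a sufficiently small perturbation no map raises the action. By Gromov–Floer compactness, the solutions with zero drop are then precisely the unique perturbations of the regular solutions just described. These have index zero, so they do not contribute to the homotopy.

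Consider the associated graded complex of $T$. Its $\sigma$-edge maps send a capped chord to itself, up to sign, if it avoids $\{F>0\}$, and to zero otherwise. Its $\tau$-edge maps do the same with $\{G<0\}$. All other components vanish. Every chord avoids at least one of these two sets. So the associated graded complex is a direct sum of isomorphisms and of squares of isomorphisms, and is acyclic. Since $T$ is finite-dimensional in each degree, the claim follows.

It follows that for every $s$ the sequence
$$V^s(L,H_{11})\to V^s(L,H_{01})\oplus V^s(L,H_{10})\to V^s(L,H_{00})$$
is exact in the middle, where the second map is the difference of the continuation maps.

Take $s>\max\{c(x,H_{01}),c(x,H_{10})\}$ and $b>\beta(L,H_{00})$. Lift $x$ to both middle terms at level $s$. The images of the two lifts in $V^s(L,H_{00})$ differ by torsion, so they agree at level $s+b$. By exactness, $x$ lifts to $V^{s+b}(L,H_{11})$. Now let $P\to0$. ∎

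## 5. Sharpness in Theorem A

### 5.1. Radial Hamiltonians

**Definition 3.** A *radial function of codimension $d$ and radius $R$* for $L$ is a proper smooth function $r:U\to[0,R)$ on an open set $U\subset M$, whose Hamiltonian flow $\psi^t$ has the following properties.

1. The set $Z=L\cap r^{-1}(0)$ is a closed submanifold of $L$ of codimension $d$. Every point of $L\cap U$ is joined to $Z$ by a path in $L\cap U$.
2. For $x\in(L\cap U)\setminus Z$, we have $\psi^t(x)\in L$ if and only if $t\in\mathbb Z$.
3. For $z\in Z$, the loop $D\psi^t(T_zL)$, $0\le t\le1$, has Maslov index $d$.

The model is $r=\frac\pi2|z|^2$ on a ball in $\mathbb C^d$, with $L=\mathbb R^d$. Restricting $U$ decreases the radius. If $f:[0,R)\to\mathbb R$ is constant near $R$, we write $f(R)$ for that constant and extend $f(r)$ by it to all of $M$.

Call $g:[0,R)\to[0,\infty)$ *slow* if, for some $r_0\in(0,R)$, we have $-1<g'<0$ on $[0,r_0)$ and $g=0$ on $[r_0,R)$. The value $g(0)$ can be any number in $(0,R)$.

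**Lemma 4.** *Let $L$ be wide, and let $z\in QH_{n-d}(L)$ have leading term $[Z]\ne0$. If $g$ is slow and $g(0)<A_L$, then $c(z,-g(r))=-g(0)$.*

*Proof.* Let $0<s\le1$. By property 2, all chords of $-sg(r)$ are constant, and they lie in $Z$ or where $g(r)=0$. The action spectrum is therefore contained in $\{0,-sg(0)\}+A_L\mathbb Z$. These branches do not cross for $0<s\le1$, because $0<g(0)<A_L$. By Section 2.3, $c(z,-sg(r))$ lies on the branch $-sg(0)$ for small $s$. By continuity it stays on that branch. ∎

The next lemma is the index–action argument of Entov and Polterovich [EP2]. For neighbourhoods of divisors and balls, compare [BSV, DG, JK].

**Lemma 5.** *Suppose $R=d\kappa$. There is a constant $C$, depending only on $n$ and $\kappa$, such that*
$$c(1,f(r))\le f(R)+C$$
*for every convex $f$ that is constant near $R$ and has $f'(0)\in\mathbb Z$.*

*Proof.* The quantity $\mathcal A-\kappa\cdot\mathrm{ind}$ of a chord does not depend on its capping, and $c(1,f(r))$ is the action of a capped chord of bounded index. So it suffices to bound this quantity by $f(R)+O(1)$, where $O(1)$ depends only on $n$ and $\kappa$. For the constant chords outside $U$ this is clear.

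Any other chord has the form $\psi^{jt}(x)$ with $x\in L\cap U$ and $j=f'(r(x))\in\mathbb Z$. Join $Z$ to $x$ by a path $p(s)$ in $L\cap U$, and cap the chord by $(s,t)\mapsto\psi^{jt}(p(s))$. This capping has area $jr(x)$.

The linearized flow of $f(r)$ differs from $D\psi^{jt}$ by a path of rank one shears, which changes the index by $O(1)$. Sliding along $p$ to $Z$ and using property 3, we find that the index is $-jd+O(1)$. Writing $r=r(x)$, we obtain
$$\mathcal A-\kappa\cdot\mathrm{ind}=f(r)+f'(r)(R-r)+O(1).$$
By convexity this is at most $f(R)+O(1)$. ∎

**Proposition 6.** *Let $L$ be wide, with a radial function of codimension $d\le N_L$ and radius at least $d\kappa$. Suppose that $d$ divides $n$ and that $[Z]^{n/d}\ne0$ in $H_0(L;\mathbb K)$. Then $\overline\beta(M,L)\ge n\kappa$.*

*Proof.* Decrease the radius to $R=d\kappa\le A_L$. Take a slow function $g$, supported in $[0,r_0]$, with $g(0)$ close to $R$, and put $F=\frac nd\,g(r)$.

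Let $z$ be as in Lemma 4. Then $z^{n/d}$ has degree $0$ and $\epsilon(z^{n/d})\neq0$. Duality, the triangle inequality and Lemma 4 give
$$c(1,F)\ \ge\ -c(z^{n/d},-F)\ \ge\ -\tfrac nd\,c(z,-g(r))\ =\ \tfrac nd\,g(0).$$

Choose $r_0<r_1<r_2<r_3<R$. For an integer $N$, let $f$ be convex, nonincreasing, constant near $R$, and equal to $N(r_2-r)$ on $[0,r_3]$. Then $f(R)\le-N(r_3-r_2)$. For large $N$, Lemma 5 gives $c(1,f(r))\le0$, and also $f\ge\max F$ on $[0,r_1]$.

Let $G\le0$ be a function of $r$ that vanishes on a neighbourhood of $[0,r_0]$ and equals $f(R)$ for $r\ge r_1$. Then $F$ and $G$ have disjoint supports, and $F+G\le f(r)$. Hence $c(1,F+G)\le0=c(1,0)$. Proposition 2 now gives
$$\beta(L,G)\ge c(1,F)\ge\tfrac nd\,g(0).$$
Let $g(0)\to d\kappa$. ∎

### 5.2. Proof of Theorem C

The upper bounds are Theorem A and [KS, Theorem 7]. The latter also gives $\overline\beta\le\overline\gamma$ in part 2. It remains to verify the hypotheses of Proposition 6.

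**Fano manifolds.** We have $[\omega]=j\lambda[D]$. By Biran's decomposition theorem [B, Theorem 1.A], an open neighbourhood $U$ of $D$ is symplectomorphic to the standard symplectic disc bundle over $D$ with fibres of area $j\lambda$.

Let $r:U\to[0,j\lambda)$ be the moment map of the fibre rotation, with period $1$ and with $r=0$ on $D$. The rotation is free away from $D$ and has weight $1$ along $D$. So the pullback of $r$ to $U\times M$ is a radial function for the diagonal, with $Z=D$ and $d=2$. Its radius is $j\lambda\ge2\kappa$, and $[Z]^{n/d}=D^m\ne0$. The Hamiltonians in Proposition 6 are pulled back from $M$, so $\overline\beta(M)\ge n\kappa=m\lambda$.

**Real projective spaces.** Here $n=l$, $N_L=l+1$ and $\kappa=1/(2l+2)$, and $L$ is wide [BC]. Identify $\mathbb CP^l\setminus\mathbb CP^{l-1}$ with the ball $\{\pi|z|^2<1\}$, so that $L$ meets it in the real part. The function $r=\frac\pi2|z|^2$ is radial, with $Z$ a point and $d=n$. Its radius is $\frac12>n\kappa$.

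**Quaternionic projective spaces.** Here $n=4l$, $N_L=4l+4$ and $\kappa=1/(4l+4)$, and $L$ is wide [KS, §3.4]. The Lagrangian consists of the complex planes in $\mathbb C^{2l+2}=\mathbb H^{l+1}$ that are invariant under the antilinear map $\mathbf j$.

Let $W\in L$ be the first coordinate line, and write $P_E$ for the orthogonal projection onto $E$. Put
$$r(E)=1-\tfrac12\operatorname{tr}(P_EP_W),\qquad U=\{r<1\}.$$
On $L$ we have $r=1-|h_0|^2$ in unit homogeneous coordinates. Thus $L\cap U$ is connected and $Z=\{W\}$.

The flow $\psi^t$ is induced by the map that multiplies $W$ by $e^{\pm\pi it}$ and fixes $W^\perp$. Hence $\psi^1(L)=L$ and $\mathbf j\psi^t=\psi^{-t}\mathbf j$. If both $E$ and $\psi^t(E)$ lie in $L$, then $\psi^{2t}(E)=E$. For $t\notin\mathbb Z$ this forces $E=(E\cap W)\oplus(E\cap W^\perp)$, and so $E=W$ or $r(E)=1$.

On the tangent space $\operatorname{Hom}(W,W^\perp)$ at $W$, the flow is the scalar $e^{\pi it}$. Thus $r$ is radial with $d=n$, and its radius is $1>n\kappa$. ∎

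## 6. Failure of the constant 1/2

We prove Theorem E. The idea is to arrange that one idempotent of $M$ carries the infinite bars of $L$, while another carries a long finite bar. A Hamiltonian then moves the two apart. For $S^2\times S^2$, the fact that two idempotents can be separated in this way is due to Eliashberg and Polterovich [ElP].

In this section $\mathbb K=\mathbb F_2$ and $k\ge3$. We use cohomological notation and put $\tau=q^{-1}$.

### 6.1. The Lagrangian

In $\mathbb C^3\times\mathbb C^3\times\mathbb C^{3k}$ consider
$$S=\{(u,v,w):\pi|u|^2=\pi|v|^2=1,\ \pi|w|^2=k\}.$$
The torus $T^3$ acts by scalars on the three factors. The quotient is
$$B=S/T^3=M_0\times\mathbb CP^{3k-1},\qquad M_0=\mathbb CP^2\times\mathbb CP^2 .$$

Let $T^2=\{(\alpha,\alpha\alpha',\alpha')\}\subset T^3$. Let $Y$ be the reduction of the vector space by $T^2$ at the level
$$\pi|u|^2+\pi|v|^2=2,\qquad\pi|v|^2+\pi|w|^2=k+1 .$$
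On this compact level $w\neq0$ and $(u,v)\neq0$, so the action is free. The sum of the weights is $(6,3k+3)=3(2,k+1)$. Hence $c_1=3[\omega]$ on $Y$, just as on $B$, and $c_1(Y)$ is divisible by $3$.

The manifold $L=S/T^2$ embeds in $Y$ and maps to $B$. Together these maps embed it as a Lagrangian in $M=Y\times B^-$. We identify $B^-$ with $B$ by complex conjugation. Since $L$ is simply connected, it is monotone, with
$$n=6k+7,\qquad N_L=6,\qquad\kappa=\tfrac16,\qquad A_L=1 .$$

Let $a,b,h$ be the hyperplane classes of the three factors of $B$. Comparing characters of $T^2$ shows that $h=a+b$ in $H^2(L)$. In $QH(M)$ we have $a^3=b^3=\tau$ and $h^{3k}=\tau^k$. Put
$$p=(a+b)^3=a^2b+ab^2,\qquad e=qp,\qquad e'=1+e .$$
Then $p^2=\tau p$, so $e$ and $e'$ are complementary idempotents.

### 6.2. Its pearl complex

**Lemma 7.** *We have $QH(L)\ne0$, and $e'*1_L=0$ in $QH(L)$. The class $e'*1_L\in V^s_n(L,0)$ is nonzero for $1<s\le k$.*

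*Proof.* The manifold $L$ is an $S^{6k-1}$-bundle over $M_0$. So $H^*(L)$ is a free $H^*(M_0)$-module on $1$ and a class $\theta$ of degree $6k-1$. Moreover, $L$ has a perfect Morse function.

Let $C^+$ be its pearl complex over $\mathbb F_2[\tau]$, graded cohomologically with $\deg\tau=6$. The even generators have degree at most $8$. The odd generators have degree at least $6k-1$, with equality only for $\theta$. Hence:

- the differential vanishes on the even part;
- there are no nonzero boundaries in degree less than $6k$;
- the boundaries in degree $6k$ are the multiples of $d\theta$.

The ring $H^*(M)[\tau]$, with the quantum product, acts on $H(C^+)$ through chain maps which reduce modulo $\tau$ to the cup product [BC]. Put
$$\chi=(\tau+p)*1_L\in C^+.$$
This chain has degree $6$, and it is nonzero because it reduces to $a^2b+ab^2$.

In degree $2$ there are no quantum corrections, so $h*1_L=(a+b)*1_L$. In homology it follows that
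$$\tau^k\,1_L=h^{3k}*1_L=(a+b)^{3k}*1_L=\tau^{k-1}p*1_L .$$
Thus $\tau^{k-1}\chi$ is a nonzero boundary of degree $6k$, and therefore $d\theta=\tau^{k-1}\chi$.

Now $e'*1_L=q\chi$, so this class vanishes in $QH(L)$. For $j<s\le j+1$ we have $V_n^s(L,0)=q^jH^{6j}(C^+)$, and our class is $q^j\tau^{j-1}\chi$. It is nonzero for $1\le j<k$, as there are no nonzero boundaries in those degrees.

Finally, $p*\chi$ is a boundary because $p(\tau+p)=0$. It has degree $12<6k$, so it is zero. Therefore
$$d(p*\theta)=\tau^{k-1}\,p*\chi=0 .$$
The cycle $p*\theta$ is nonzero modulo $\tau$. There are no nonzero odd boundaries, even after inverting $\tau$. Hence $QH(L)\ne0$. ∎

### 6.3. The Hamiltonian

**Lemma 8.** *On $M_0$, every Hamiltonian $H$ satisfies*
$$c(f,H)+c(f,\overline H)\le2\qquad\text{for }f\in\{e,e'\}.$$
*For every integer $N\ge1$ there is a Hamiltonian $H$ with $c(e,H)\le-N$ and $c(e',H)\ge0$.*

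*Proof.* The first claim follows by the argument of [EP1]. The algebra $QH_8(M_0)$ is $\mathbb F_2[\zeta]/(\zeta^3-1)$, where $\zeta=qa^2b$. The idempotents $e=\zeta+\zeta^2$ and $e'$ split it as $\mathbb F_4\times\mathbb F_2$. Since $a$ is invertible, every nonzero homogeneous element of $f\,QH(M_0)$ is invertible in that summand.

By (3), $c(f,\overline H)=-c(y,H)$ for some $y\in QH_0(M_0)$ with $fy\ne0$. Choose $y'\in QH_{16}(M_0)=q^2H_4(M_0)$ with $y'y=f$. Then
$$c(f,H)\le c(y',0)+c(y,H)=2-c(f,\overline H).$$

For the second claim, represent points of $M_0$ by unit vectors $u,v$. Put
$$\Delta=\{[v]=[\bar u]\},\qquad D=\Big\{\sum u_iv_i=0\Big\},\qquad r=1-\sqrt{1-\Big|\sum u_iv_i\Big|^2}.$$
The function $1-r$ is the largest eigenvalue of the $U(3)$ moment map $P_u-P_{\bar v}$. On $M_0\setminus\Delta$, its flow acts on $([u],[\bar v])$ by rotating the corresponding eigenline. This is a circle action of period $1$ which fixes $D$ and is free elsewhere. As in Section 5.2, $r$ gives a radial function in the absolute case, with radius $1$ and with $Z=D$ dual to $a+b$.

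Take a slow $g$ with $g(0)=2/3$, and put $K=-g(r)$. Lemma 4 gives $c(a+b,K)=-2/3$. Since $e=q(a+b)^3$, we get $c(e,3K)\le-1$. Hence $H=3NK$ satisfies $c(e,H)\le-N$.

On the other hand, $H$ vanishes on the Lagrangian $\Delta\cong\mathbb CP^2$, and $QH(\Delta)\neq0$. The module action therefore gives $c(1,H)\ge0$. Since $1=e+e'$, it follows that $c(e',H)\ge0$. ∎

### 6.4. Proof of Theorem E

Take $H$ from Lemma 8 with $N=2k$, and pull it back to $M$. By the product formula [EP2, Theorem 5.1], the spectral invariants of $e$ and $e'$ are unchanged.

By Lemma 7, $e*1_L=1_L$. The module action gives $c(1_L,H)\le c(e,H)$, and likewise for $\overline H$. Hence $\gamma(L,H)\le2$. Moreover, $V_n(L,H)$ has an infinite bar starting at a level at most $-2k$.

Next we find a long finite bar. Take $s>c(e',H)\ge0$ and $t>c(e',\overline H)$, with $s+t$ only slightly larger than $2$. Lift $e'$ to classes $\xi\in V^s(H)$ and $\eta\in V^t(\overline H)$. The absolute module $V(0)$ has no torsion, so $\eta\xi=e'$ at level $s+t$.

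Consider $\xi\cdot1_L\in V^s_n(L,H)$. It is torsion by Lemma 7. Its product with $\eta$ is $e'*1_L$, which is still nonzero at level $k$. So $\xi\cdot1_L$ is still nonzero at level $k-t$. Thus $V_n(L,H)$ has a finite bar of length at least $k-s-t$, whose right endpoint is nonnegative.

Suppose that the barcode of $V_n(L,H)$ is $\delta$-matched with a shift of the barcode of $V_n(L,0)$, where $2\delta<k-2$. Choose $s,t$ so that $k-s-t>2\delta$. Then the finite bar just found must be matched with a finite bar, and the infinite bar with an infinite bar.

By Section 2.3, all finite endpoints of bars of $V_n(L,0)$ lie in $[0,(n+1)\kappa]=[0,k+\frac43]$. Comparing the left endpoint of our infinite bar with the right endpoint of our finite bar gives
$$2k\le k+\tfrac43+2\delta<2k,$$
a contradiction. The isometry theorem for persistence modules now gives $d'\ge(k-2)/2$. ∎

## 7. Discussion

**Remark 9.** The natural complete statement is that $\overline\beta(M)=m\lambda$ for every closed monotone $M$ with semisimple quantum homology. We have proved the upper bound in that generality, but the lower bound only in the presence of a divisor as in Theorem C. A Donaldson divisor of high degree has a disc bundle that is too thin for Proposition 6.

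**Remark 10.** We do not know whether $\overline\beta(M)<\infty$ forces $QH_{ev}(M)$ to be semisimple. We also do not know whether the term $\beta(L,0)$, which vanishes for wide $L$, is needed in Theorem A. It is needed in Theorem B, as one sees by taking $H=0$.
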